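# A short proof of the integrability of classical affine W-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Sole, Jibladze, Kac and Valeri proved that the classical affine W-algebra $\mathcal W(\mathfrak g,f)$ carries an integrable bi-Hamiltonian hierarchy, except possibly for seven nilpotent orbits. We give a short proof that can be checked by hand. We show that the Drinfeld–Sokolov construction works whenever the element $f+E$ is not nilpotent, with no condition on its Jordan decomposition. The classification of cyclic elements and all computer calculations then become unnecessary. A supplement gives a hierarchy of a different, degenerate kind for the seven remaining orbits.

## 1. Introduction

The ground field $\mathbb F$ is algebraically closed of characteristic $0$. For a Poisson vertex algebra (PVA) $\mathcal W$, let $\int:\mathcal W\to\mathcal W/\partial\mathcal W$ be the projection and put $\{\int H,w\}=\{H_\lambda w\}|_{\lambda=0}$; see [BDSK]. Two PVA brackets $\{\,_\lambda\,\}_0$ and $\{\,_\lambda\,\}_\infty$ are *compatible* if all their linear combinations are PVA brackets.

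An *integrable bi-Hamiltonian hierarchy* for such a pair is given by functionals $\int H_n$ that span an infinite-dimensional space, commute for both brackets, and satisfy
$$
\frac{dw}{dt_n}:=\{\textstyle\int H_n,w\}_0=\{\int H_{n+1},w\}_\infty\qquad(w\in\mathcal W).\tag{1}
$$

The algebra $\mathcal W(\mathfrak g,f)$ has a standard bracket $\{\,_\lambda\,\}_0$. Each *admissible* $E\in\mathfrak g$ gives it a compatible bracket $\{\,_\lambda\,\}_\infty$. These are defined in §2.

**Theorem 1** (De Sole–Jibladze–Kac–Valeri [DJKV1]). *Let $f\ne0$ be a nilpotent element of a simple Lie algebra $\mathfrak g$, outside the seven orbits*
$$
4A_1,\ 2A_2+2A_1,\ 2A_3,\ A_4+A_3,\ A_7\ \text{ in }\mathsf E_8;\qquad \tilde A_2+A_1\ \text{ in }\mathsf F_4;\qquad \tilde A_1\ \text{ in }\mathsf G_2 .
$$
*Then, for some admissible $E$, the algebra $\mathcal W(\mathfrak g,f)$ with these two brackets has an integrable bi-Hamiltonian hierarchy.*

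### Previous results

Drinfeld and Sokolov [DS] treated principal $f$. Their method was extended to semisimple $f+E$ in [GHM, BGHM] and, in PVA language, in [DKV1]. Nakatsuka [N] gave a geometric construction, also assuming semisimplicity. Hamiltonian hierarchies of Lax type for classical $\mathfrak g$ were constructed in [DKV2].

The only proof of Theorem 1 that I know is that of [DJKV1], supplemented by [DJKV2]. It requires an *integrable triple*. This is an admissible $E$ with a splitting $f=f_1+f_2$ in degree $-1$ such that $(f_1+E)+f_2$ is the Jordan decomposition of $f+E$.

For integer depth, such triples come from the case-by-case construction of reducing subalgebras in [EKV, §§4–5]. For the other exceptional orbits they are found using polar representations, GAP and Mathematica. The main properties of the hierarchy are then obtained by referring to the proofs in [DKV1, §4].

### What is new

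1. **Integrable triples are not needed.** Theorem 2 gives a hierarchy for every admissible $E$ with $f+E$ non-nilpotent. It contains the general theorem [DJKV1, Theorem 4.6], and we prove it in full. All orbits of integer depth are then settled by one paragraph (§4.1).
2. **No computer is needed.** For the other orbits in Theorem 1, we write down $E$ and verify admissibility by exhibiting a few elements that commute with $f+E$ (§§4.2–4.4).
3. **If another second bracket is allowed, there are no exceptions** (§5). The hierarchy obtained there is degenerate and is not used to prove Theorem 1.

Besides textbook Lie theory and variational calculus, the proof of Theorem 1 quotes only two things. One is the construction of $\mathcal W(\mathfrak g,f)$ with its two brackets. The other is the list of exceptional orbits of non-integer depth, which is read off from the weighted Dynkin diagrams.

## 2. The W-algebra

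Let $\mathfrak g$ be reductive, with a nondegenerate invariant symmetric form $(\cdot|\cdot)$ and an $\mathfrak{sl}_2$-triple $(e,h,f)$. For $j\in\frac12\mathbb Z$ put $\mathfrak g_j=\{a:[h,a]=2ja\}$. The *depth* $d$ is the largest $j$ with $\mathfrak g_j\neq0$. The form $\omega(a,b)=(f|[a,b])$ on $\mathfrak g_{1/2}$ is symplectic.

Let $C\subset\mathfrak g_{1/2}$ be coisotropic, meaning that it contains its $\omega$-orthogonal $C^\omega$. Put
$$
\mathfrak m=C^\omega\oplus\mathfrak g_{\ge1}\ \subset\ \mathfrak n=C\oplus\mathfrak g_{\ge1}.
$$
Then $[\mathfrak n,\mathfrak n]\subset\mathfrak m$ and $(f|[\mathfrak n,\mathfrak m])=0$. Hence the orthogonal $\mathfrak m^\perp$ for $(\cdot|\cdot)$ satisfies
$$
\mathfrak g_{\ge0}\subset\mathfrak m^\perp\subset\mathfrak g_{>-1},\qquad [\mathfrak n,\mathfrak m^\perp]+[f,\mathfrak n]\subset\mathfrak m^\perp.\tag{2}
$$

A nonzero $E\in\mathfrak g_k$ with $k>0$ is **admissible** if $[E,\mathfrak g_{\ge1}]=0$ and its centralizer in $\mathfrak g_{1/2}$ is coisotropic. We then take $C$ to be this centralizer, so that $[E,\mathfrak n]=0$.

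The algebra $\mathcal P=S(\mathbb F[\partial]\mathfrak g)$ has compatible PVA brackets
$$
\{a_\lambda b\}_0=[a,b]+(a|b)\lambda,\qquad \{a_\lambda b\}_\infty=(E|[a,b])\qquad(a,b\in\mathfrak g).
$$
Let $\mathcal V$ be its quotient by the differential ideal generated by all $b-(f|b)$ with $b\in\mathfrak m$. The W-algebra is
$$
\mathcal W=\{w\in\mathcal V:\ \{b_\lambda w\}_0=0\text{ in }\mathcal V[\lambda]\text{ for all }b\in\mathfrak n\},
$$
where brackets are computed on lifts to $\mathcal P$. Both brackets descend to compatible PVA brackets on $\mathcal W$. Up to isomorphism, $\mathcal W(\mathfrak g,f)=(\mathcal W,\{\,_\lambda\,\}_0)$ does not depend on $C$. For this standard construction see [DKV1, §3].

**The Lax operator.** Define $q\in\mathcal V\otimes\mathfrak m^\perp$ by requiring $(f+q|b)$ to be the class of $b$ in $\mathcal V$, for all $b\in\mathfrak g$. If $q=\sum q_i\otimes b_i$ for a basis $b_i$ of $\mathfrak m^\perp$, then $\mathcal V=\mathbb F[q_i^{(n)}]$. With $z$ an indeterminate, set
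$$
\Lambda=f+zE,\qquad L=\partial+\Lambda+q,\qquad [L,Y]=\partial Y+[\Lambda+q,Y].
$$

For $Y\in\mathcal V\otimes\mathfrak g$, let $D_Y:\mathcal P\to\mathcal V$ be the derivation commuting with $\partial$ such that $D_Yb=(Y|b)$ for $b\in\mathfrak g$. If $Y\in\mathcal V\otimes\mathfrak m^\perp$, it descends to $\mathcal V$ and $D_Yq=Y$.

For $\varphi\in\mathcal P$, let $\nabla\varphi$ be the image in $\mathcal V\otimes\mathfrak g$ of $\sum\frac{\delta\varphi}{\delta u_i}\otimes u_i$, where $u_i$ is a basis of $\mathfrak g$. Computing in $\mathcal V$, we have
$$
\textstyle\int D_Y\varphi=\int(\nabla\varphi|Y),\tag{3}
$$
$$
\{\textstyle\int\varphi,w\}_0+z\{\int\varphi,w\}_\infty=D_{[L,\nabla\varphi]}\,w,\tag{4}
$$
$$
w\in\mathcal W\iff D_{[L,Y]}\,w=0\ \text{ for all }Y\in\mathcal V\otimes\mathfrak n.\tag{5}
$$

Identity (3) is integration by parts. Both sides of (4) are derivations in $w$ that commute with $\partial$, and both send $b\in\mathfrak g$ to $(\Lambda+q|[\nabla\varphi,b])+(\partial\nabla\varphi|b)$.

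In (5), we have $[L,Y]\in\mathcal V\otimes\mathfrak m^\perp$ by (2) and $[E,\mathfrak n]=0$. If $b\in\mathfrak n$ and $\{b_\lambda w\}_0=\sum c_j\lambda^j$, the Leibniz rule gives $D_{[L,\psi\otimes b]}w=\sum c_j\partial^j\psi$. This vanishes for all $\psi\in\mathcal V$ exactly when all $c_j$ vanish, which proves (5).

## 3. A non-nilpotent $f+E$ gives a hierarchy

Fix an admissible $E\in\mathfrak g_k$. Grade $\mathfrak G=\mathfrak g((z^{-1}))$ by giving $z$ degree $-k-1$, so that $\Lambda$ has degree $-1$. Each element of $\mathfrak G$ is a series of homogeneous terms with degrees bounded below. For a graded subspace $\mathfrak p\subset\mathfrak G$ and a differential algebra $B$, let $\mathfrak p(B)$ be the space of such series with terms in $B\otimes\mathfrak p_j$. The form $(\cdot|\cdot)$ is extended bilinearly, and $\int$, $\nabla$ and derivations act coefficientwise in $z$.

Since $\mathfrak G$ is finite-dimensional over $\mathbb F((z^{-1}))$, it has a Fitting decomposition
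$$
\mathfrak G=\mathfrak h\oplus\mathfrak h',\qquad \mathfrak h=\ker(\operatorname{ad}\Lambda)^{\dim\mathfrak g},\qquad \mathfrak h'=\operatorname{im}(\operatorname{ad}\Lambda)^{\dim\mathfrak g}.
$$
Both summands are graded, because $\Lambda$ is homogeneous. The first is a subalgebra containing $\Lambda$, and $\operatorname{ad}\Lambda$ is bijective on the second. Let $\mathfrak z$ be the center of $\mathfrak h$.

**Theorem 2.** *There are $U\in\mathfrak G_{>0}(\mathcal V)$ and $T\in\mathfrak h_{>-1}(\mathcal W)$ with*
$$
e^{\operatorname{ad}U}L=\partial+\Lambda+T.\tag{6}
$$
*For $a\in\mathfrak z$ write $(a|T)=\sum_nH_{a,n}(-z)^{-n}$, so that $H_{a,n}\in\mathcal W$ vanishes for $n\ll0$. Then:*

*(a) For each $a$, the functionals $\int H_{a,n}$ satisfy (1).*

*(b) All the $\int H_{a,n}$, for $a\in\mathfrak z$ and $n\in\mathbb Z$, commute for both brackets.*

*(c) If $a$ is not central in $\mathfrak G$, the $\int H_{a,n}$ span an infinite-dimensional space. Such an $a$ exists if $f+E$ is not nilpotent.*

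We use the gauge fixing and the dressing of [DS]. Both are instances of one lemma.

**Lemma 3.** *Let $\mathfrak u\subset\mathfrak G_{>0}$ be a graded subalgebra and $\mathfrak c\subset\mathfrak p\subset\mathfrak G_{>-1}$ graded subspaces, with $\mathfrak u+[\mathfrak u,\mathfrak p]\subset\mathfrak p$ and $\mathfrak p=\mathfrak c+[\Lambda,\mathfrak u]$. For each $p\in\mathfrak p(B)$ there is $U\in\mathfrak u(B)$ with*
$$
e^{\operatorname{ad}U}(\partial+\Lambda+p)\in\partial+\Lambda+\mathfrak c(B).
$$

*Proof.* Suppose the components of $p$ of degree less than $j$ lie in $\mathfrak c(B)$. Write $p_j=c+[\Lambda,X]$ with $c\in B\otimes\mathfrak c_j$ and $X\in B\otimes\mathfrak u_{j+1}$. Applying $e^{\operatorname{ad}X}$ keeps $p$ in $\mathfrak p(B)$, replaces $p_j$ by $c$, and leaves the lower components unchanged. Do this for $j=-\frac12,0,\frac12,\dots$. The product converges degree by degree, and it has the form $e^{\operatorname{ad}U}$ by the Baker–Campbell–Hausdorff formula. ∎

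We also use the usual formula for the derivative of an exponential. If $D$ is a derivation of $\mathcal V$ commuting with $\partial$, and $U\in\mathfrak u(\mathcal V)$, then
$$
D(e^{\operatorname{ad}U}L)=e^{\operatorname{ad}U}(Dq)+[\dot U,e^{\operatorname{ad}U}L],\qquad \dot U=\sum_{n\ge0}\frac{(\operatorname{ad}U)^nDU}{(n+1)!}\in\mathfrak u(\mathcal V).\tag{7}
$$

### Proof of Theorem 2

**Step 1: construction of $U$ and $T$.** Choose a graded complement $\mathfrak c$ to $[f,\mathfrak n]=[\Lambda,\mathfrak n]$ in $\mathfrak m^\perp$. By (2), Lemma 3 applies with $\mathfrak u=\mathfrak n$ and $\mathfrak p=\mathfrak m^\perp$. It gives
$$
L_1=e^{\operatorname{ad}U_1}L=\partial+\Lambda+s,\qquad U_1\in\mathfrak n(\mathcal V),\quad s\in\mathfrak c(\mathcal V).
$$

We claim that $s\in\mathfrak c(\mathcal W)$. Let $D=D_{[L,Y]}$ with $Y\in\mathfrak n(\mathcal V)$. By (7),
$$
Ds=[X,L_1],\qquad X=\dot U_1-e^{\operatorname{ad}U_1}Y\in\mathfrak n(\mathcal V).
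$$
Suppose $X\neq0$, with lowest component $X_j$. The component of $Ds$ of degree $j-1$ is then $[X_j,f]$. It is nonzero, since $\operatorname{ad}f$ is injective on $\mathfrak g_{>0}$. But it takes values in $\mathfrak c\cap[f,\mathfrak n]=0$, a contradiction. So $Ds=0$, and (5) proves the claim.

Now apply Lemma 3 to $L_1$, with $B=\mathcal W$ and $(\mathfrak u,\mathfrak p,\mathfrak c)=(\mathfrak G_{>0},\mathfrak G_{>-1},\mathfrak h_{>-1})$. Its hypothesis holds by the Fitting decomposition. Composing the two transformations gives (6).

**Step 2: proof of (a).** Put $H=(a|T)$ and $R=e^{-\operatorname{ad}U}a$. Since $a$ commutes with $\partial$, $\Lambda$ and $T$, equation (6) gives
$$
[L,R]=0.\tag{8}
$$
Let $Y\in\mathcal V\otimes\mathfrak m^\perp$. Pair (7), for $D=D_Y$, with $a$. By invariance of the form,
$$
D_YH=(R|Y)+(a|[\dot U,\partial+\Lambda+T])=(R|Y)-\partial(a|\dot U).
$$
Lift the coefficients of $H$ to $\mathcal P$. By (3), $\int(\nabla H-R|Y)=0$ for all such $Y$. The pairing $(\varphi,\psi)\mapsto\int\varphi\psi$ on $\mathcal V$ is nondegenerate [BDSK, §1]. Therefore
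$$
\nabla H-R\in(\mathcal V\otimes\mathfrak m)((z^{-1})).\tag{9}
$$
For $w\in\mathcal W$, equations (4), (8), (9) and (5) now give
$$
\{\textstyle\int H,w\}_0+z\{\int H,w\}_\infty=D_{[L,\nabla H-R]}\,w=0.
$$
The coefficient of $(-z)^{-n}$ in this identity is (1).

**Step 3: proof of (b).** This is the Lenard–Magri argument [M]. For $a,b\in\mathfrak z$, part (a) and skew-symmetry give
$$
\{\textstyle\int H_{a,n},\int H_{b,m}\}_\infty=\{\int H_{a,n-1},\int H_{b,m}\}_0=\{\int H_{a,n-1},\int H_{b,m+1}\}_\infty .
$$
Iterating, and using $H_{a,n}=0$ for $n\ll0$, we see that all these brackets vanish.

**Step 4: proof of (c).** Expand $R$ in the variables $q_i^{(n)}$:
$$
R=r+\sum_{i,n}q_i^{(n)}r_{i,n}+(\text{terms of polynomial degree}\ge2),\qquad r,\,r_{i,n}\in\mathfrak G.
$$
The constant and linear terms of (8) say that
$$
[\Lambda,r]=0,\qquad [b_i,r]=-[\Lambda,r_{i,0}],\qquad r_{i,n}=-[\Lambda,r_{i,n+1}]\quad(n\ge0).\tag{10}
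$$

Suppose the $\int H_{a,n}$ span a finite-dimensional space. By (3), the class of $\nabla H_{a,n}$ modulo $\mathcal V\otimes\mathfrak m$ is a linear function of $\int H_{a,n}$. So by (9), the class of $R$ modulo $\mathfrak m$ involves only finitely many of the variables $q_i^{(n)}$.

Thus, for large $n$, the element $r_{i,n}$ lies in $\mathfrak m((z^{-1}))$ and commutes with $E$. For these $n$, (10) gives $r_{i,n}=(-\operatorname{ad}f)^jr_{i,n+j}$ for every $j$. Since $f$ is nilpotent, $r_{i,n}=0$. Descending in (10), all $r_{i,n}$ vanish.

Hence $r$ commutes with $\mathfrak m^\perp\supset\mathfrak g_{\ge0}$, and so also with $f=\Lambda-zE$. By $\mathfrak{sl}_2$-theory, $\mathfrak g_{\ge0}$ and $f$ generate $\mathfrak g$. So $r$ is central in $\mathfrak G$. Setting all $q_i^{(n)}=0$ in $R=e^{-\operatorname{ad}U}a$ shows that $r$ is conjugate to $a$, so $a$ is central.

Finally, suppose $f+E$ is not nilpotent. Then $\Lambda$ is not nilpotent either, as one sees by setting $z=1$. Its semisimple part $\Lambda_s$, taken in the semisimple Lie algebra $[\mathfrak g,\mathfrak g]((z^{-1}))$ over $\mathbb F((z^{-1}))$, is therefore not central. The centralizer of $\Lambda_s$ in $\mathfrak G$ is $\mathfrak h$, so we may take $a=\Lambda_s\in\mathfrak z$. ∎

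**Remark (Theorem 2 contains [DJKV1, Theorem 4.6]).** For an integrable triple, rescaling by the grading shows that $\Lambda_s=f_1+zE$. So our $\mathfrak h$ is theirs. Since $f_2\in\mathfrak h$, our $\mathfrak z$ is their space $\mathfrak a$. Their statement includes two further points, neither of which is needed for Theorem 1.

- *The map $\mathcal W/\partial\mathcal W\to\mathcal V/\partial\mathcal V$ is injective.* If $\partial v\in\mathcal W$, then $(\lambda+\partial)\{b_\lambda v\}_0=0$ for $b\in\mathfrak n$. Hence $v\in\mathcal W$.
- *Every solution of (6), with $\tilde T\in\mathfrak h_{>-1}(\mathcal V)$ in place of $T$, gives the same functionals.* Write $\partial+\Lambda+\tilde T=e^{\operatorname{ad}S}(\partial+\Lambda+T)$ with $S\in\mathfrak G_{>0}(\mathcal V)$. If the $\mathfrak h'$-part of $S$ had a lowest nonzero term $S'_j$, the right side would have $\mathfrak h'$-part $[S'_j,\Lambda]\ne0$ in degree $j-1$. So $S\in\mathfrak h(\mathcal V)$. Since $a$ is orthogonal to $[\mathfrak h,\mathfrak h]$, we get $(a|\tilde T)=(a|T)-\partial(a|S)$.

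## 4. Finding $E$: proof of Theorem 1

Let $\mathfrak g$ be simple. By Theorem 2, it suffices to find an admissible $E$ with $f+E$ not nilpotent.

### 4.1. Integer depth

Every nonzero $E\in\mathfrak g_d$ commutes with $\mathfrak g_{>0}$, so it is admissible. Following [EKV, §1], consider the form $\beta(X,Y)=((\operatorname{ad}f)^{2d}X|Y)$ on $\mathfrak g_d$. It is nondegenerate by $\mathfrak{sl}_2$-theory, and symmetric because $2d$ is even. Choose $E$ with $\beta(E,E)\ne0$.

If $f+E$ were nilpotent, the Jacobson–Morozov theorem would give $y$ with $[y,f+E]=f+E$. Compare components of degrees $-1$ and $d$. Since $\mathfrak g_{\pm(d+1)}=0$, the degree zero part $y_0$ satisfies $[y_0,f]=f$ and $[y_0,E]=E$. Invariance of $(\cdot|\cdot)$ under $y_0$ then gives $(2d+2)\beta(E,E)=0$, a contradiction.

### 4.2. A test for admissibility

From now on $d\notin\mathbb Z$, so $d\ge\frac32$.

**Lemma 4.** *Let $0\ne E\in\mathfrak g_{d-1/2}$. Suppose that for each $v\in\mathfrak g_{-d}$ there is $y\in\mathfrak g_{1/2}$ with $[f+E,v+y]=0$. Then $E$ is admissible.*

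*Proof.* We have $[E,\mathfrak g_{\ge1}]=0$ by degree. Let $C$ be the centralizer of $E$ in $\mathfrak g_{1/2}$. Separating degrees, the hypothesis says that $y\in C$ and $[f,y]=-[E,v]$. So for $b\in C^\omega$,
$$
0=\omega(y,b)=([f,y]|b)=(v|[E,b])\qquad\text{for all }v\in\mathfrak g_{-d}.
$$
As $[E,b]\in\mathfrak g_d$, this gives $[E,b]=0$. Thus $C^\omega\subset C$. ∎

### 4.3. Classical algebras

Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $h/2$ on the standard module $M$. For $\mathfrak{sl}(M)$ and $\mathfrak{sp}(M)$, the depth $2\mu_1$ is an integer. So $\mathfrak g=\mathfrak{so}(M)\cong\bigwedge^2M$ and $d=\mu_1+\mu_2$.

Since $\mu_2\ge\mu_1-1$ and $d\notin\mathbb Z$, we have $\mu_2=\mu_1-\frac12$. The largest Jordan block of $f$, of size $p+1$ with $p=2\mu_1$, is therefore unique. Blocks of even size occur in pairs, so $p$ is even. Also $d=p-\frac12$.

This block is an orthogonal direct summand of $M$. It has a basis $v_i=f^iv_0$, $0\le i\le p$, with $v_i$ of degree $\frac p2-i$ and $\langle v_i,v_j\rangle=(-1)^i\delta_{i+j,p}$. As in [DJKV1], define $E\in\mathfrak g_{p-1}$ by
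$$
Ev_{p-1}=v_0,\qquad Ev_p=v_1,
$$
with $E=0$ on the other $v_i$ and on the orthogonal complement. It is skew because $p$ is even. Since $(f+E)^pv_1=2v_1$, the element $f+E$ is not nilpotent.

Every element of $\mathfrak g_{-d}$ has the form $v_p\wedge w$, with $w$ of degree $\frac{1-p}2$. This degree is not an integer, so $Ew=0$. Also $fw=0$, since $M$ has no degree below $-\frac p2$. Finally, $(f+E)(v_p-v_0)=0$. So $f+E$ kills $v_p\wedge w-v_0\wedge w$, and Lemma 4 applies.

### 4.4. Exceptional algebras

The depth is $\frac12\sum a_i\alpha_i(h)$, where $\sum a_i\alpha_i$ is the highest root and the $\alpha_i(h)$ are the labels of the weighted Dynkin diagram. The tables of these diagrams [CM, §8.4] give fifteen orbits of non-integer depth, listed in [EKV, Table 1.1]. They are the seven excluded orbits and the following eight.

| Depth | Orbits |
|---|---|
| $3/2$ | $3A_1$ in $\mathsf E_6,\mathsf E_8$; $(3A_1)'$ and $4A_1$ in $\mathsf E_7$; $\tilde A_1+A_1$ in $\mathsf F_4$ |
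| $5/2$ | $2A_2+A_1$ in $\mathsf E_6,\mathsf E_7,\mathsf E_8$ |

Each label means that $(e,h,f)$ is a principal triple in a Levi subalgebra of that type, a tilde denoting short roots. Write
$$
(e,h,f)=(e',h',f')+(e'',h'',f''),
$$
where the second triple spans one long-root factor $A_1$, and the first is principal in the remaining factors. We will choose $E$ in those remaining factors, with $f'+E$ semisimple and nonzero. Since $f''$ commutes with $f'+E$, the element $f+E$ is then not nilpotent.

We use the fact that $|\gamma(\alpha^\vee)|\le1$ for a long root $\alpha$ and a root $\gamma\ne\pm\alpha$.

**Depth $3/2$.** Take $E=e'$. Let $\gamma$ be a root with $\gamma(h)=-3$. It is not a root of the Levi subalgebra, so $\gamma(h'')\ge-1$. We also have $\gamma(h')\ge-2$:

- For $3A_1$ and $(3A_1)'$, the element $h'$ is the sum of the coroots of two long roots of the Levi subalgebra.
- In $\mathsf F_4$, it is a single coroot, and all Cartan integers are at least $-2$.
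- For $4A_1$ in $\mathsf E_7$, take $h'=\alpha_2^\vee+\alpha_5^\vee+\alpha_7^\vee$ and $h''=\alpha_3^\vee$, in Bourbaki's numbering. Every node is adjacent to zero or two of the nodes $2,5,7$. So $\gamma(h')$ is even, and it is at least $-3$.

Hence $\gamma(h')=-2$. Thus any nonzero $v\in\mathfrak g_{-3/2}$ is a lowest weight vector of weight $-2$ for $(e',h',f')$, and $[f'',v]=0$ by degree. The element $y=-\frac12(\operatorname{ad}e')^2v$ of $\mathfrak g_{1/2}$ then satisfies $[f,y]=-[e',v]$ and $[e',y]=0$. Lemma 4 applies.

**Depth $5/2$.** The derived algebra of the Levi subalgebra is $\mathfrak{sl}_3\oplus\mathfrak{sl}_3\oplus\mathfrak{sl}_2$. Decompose the sum of the root spaces outside the Levi subalgebra into irreducible modules over it. Their weights pair to $0$ or $\pm1$ with all its coroots. So each is a tensor product of trivial, standard and dual standard modules. Degree $-\frac52$ occurs only in the summands
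$$
M_1\otimes M_2\otimes\mathbb F^2,\qquad M_i\in\{\mathbb F^3,(\mathbb F^3)^*\}.\tag{11}
$$

Two such summands cannot differ in exactly one $M_i$. Suppose they did, and let the roots $\gamma,\gamma'$ be their highest weights. Normalize roots to have squared length $2$. The projections of $\gamma,\gamma'$ to the span of the Levi roots have squared length $\frac23+\frac23+\frac12=\frac{11}6$, and inner product $\frac23+\frac13+\frac12=\frac32$. The orthogonal components have squared length $\frac16$. So the integer $(\gamma,\gamma')$ would lie within $\frac16$ of $\frac32$, which is impossible.

Thus, after twisting the second $\mathfrak{sl}_3$ by an outer automorphism if necessary, $M_2=M_1^*$ in all summands (11). Under the diagonal $\mathfrak{sl}_3$ and the $\mathfrak{sl}_2$, each of them is then $\mathfrak{gl}_3\otimes\mathbb F^2$.

Choose the principal triple $(e',h',f')$ to be the standard one in this diagonal $\mathfrak{sl}_3$. In matrix units, take
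$$
f'=\varepsilon_{21}+\varepsilon_{32},\qquad E=\varepsilon_{13}.
$$
Then $A=f'+E$ is a cyclic permutation matrix, hence semisimple. Let $\xi\in\mathbb F^2$ be a lowest weight vector. The element $f+E=A+f''$ kills
$$
A^{-1}\otimes\xi=\varepsilon_{31}\otimes\xi+(\varepsilon_{12}+\varepsilon_{23})\otimes\xi .
$$
The first term spans the degree $-\frac52$ part of the summand, and the second has degree $\frac12$. Lemma 4 applies. (The presence of an $\mathfrak{sl}_3$ in these three cases was noticed in the computer calculations of [DJKV1].)

This completes the proof of Theorem 1. ∎

## 5. Supplement: the seven remaining orbits

These orbits have no non-nilpotent $f+E$ with $E$ admissible of degree $d$ or $d-\frac12$ [EKV, DJKV1]. However, the definition of a bi-Hamiltonian hierarchy allows any compatible second bracket. We construct one by adapting the familiar twist of a Poisson bracket by an abelian $r$-matrix.

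**Proposition 5.** *Let $(\mathcal W,\{\,_\lambda\,\}_0)$ be a nonzero PVA containing an element $J$ with $\{J_\lambda J\}_0=\lambda$. Write $\{J_\lambda b\}_0=\sum_m\lambda^mJ_mb$. Then*
$$
\{a_\lambda b\}'=\sum_m(J_mb)\,(\lambda+\partial)^{m+1}\{a_\lambda J\}_0
$$
*is a PVA bracket compatible with $\{\,_\lambda\,\}_0$. The functionals $\int H_n=\frac12\int JJ^{(2n)}$, $n\ge0$, are linearly independent, commute for both brackets, and satisfy $\{\int H_n,\cdot\}'=\{\int H_{n+1},\cdot\}_0$.*

*Proof.* The $J_m$ are derivations of the product, and they commute by the Jacobi identity.

Consider $\mathcal W\otimes\mathbb F[\theta,\theta',\dots]$. Extend $\{\,_\lambda\,\}_0$ to it by making $\theta$ central. Define $\{\,_\lambda\,\}_1$ by making $\mathcal W$ central and setting $\{\theta_\lambda\theta\}_1=-\lambda$. Every linear combination of these two brackets is a tensor product of PVA structures, so it is a PVA bracket.

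The operator $D=\{\int\theta J,\cdot\}_0=\sum\theta^{(m)}J_m$ commutes with $\partial$. It is a derivation of the product and of $\{\,_\lambda\,\}_0$. Hence $\Phi=e^D$ preserves these three structures. Here $\Phi b$ is a formal series, and identities are read degree by degree in the variables $\theta^{(m)}$.

For $b\in\mathcal W$ we have $\partial(\Phi b)/\partial\theta^{(m)}=\Phi J_mb$, because the $J_m$ commute. Skew-symmetry gives $\{a_\lambda J\}_0=-\sum_l(-\lambda-\partial)^lJ_la$. So for $a,b\in\mathcal W$ the Leibniz rules give
$$
\{\Phi a_\lambda\Phi b\}_1=-\sum_{m,l}(\Phi J_mb)(\lambda+\partial)^{m+1}(-\lambda-\partial)^l\Phi J_la=\Phi\{a_\lambda b\}'.
$$
As $\Phi$ is injective, every linear combination of $\{\,_\lambda\,\}_0$ and $\{\,_\lambda\,\}'$ satisfies the PVA axioms.

Next, $\{\int H_n,b\}_0=\sum_m(J_mb)J^{(2n+m)}$. In particular $\{\int H_n,J\}_0=J^{(2n+1)}$, and substituting this into the definition of $\{\,_\lambda\,\}'$ gives the recursion. It also gives linear independence, because $\{J_\lambda J^{(2n+1)}\}_0=\lambda^{2n+2}$. Finally,
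$$
\{\textstyle\int H_n,\int H_m\}_0=\int J^{(2m)}J^{(2n+1)}=0,
$$
and the recursion gives commutativity for $\{\,_\lambda\,\}'$. ∎

**Corollary 6.** *For every simple $\mathfrak g$ and every nilpotent $f\neq0$, the algebra $\mathcal W(\mathfrak g,f)$ has an integrable bi-Hamiltonian hierarchy for some compatible pair that includes its standard bracket.*

*Proof.* For integer depth, use §4.1 and Theorem 2.

Otherwise $f$ is not even. Distinguished nilpotent elements are even [CM, §8.2], so the centralizer of $(e,h,f)$ is nonzero. The form is nondegenerate on this centralizer, so it contains $J$ with $(J|J)=1$.

The operator $\operatorname{ad}J$ preserves $\omega$, so it stabilizes some Lagrangian subspace $C\subset\mathfrak g_{1/2}$. Use this $C$ to construct $\mathcal W$. For $b\in\mathfrak n=\mathfrak m$ we have $[b,J]\in\mathfrak m$, so $\{b_\lambda J\}_0=(f|[b,J])=0$ in $\mathcal V$. Thus $J\in\mathcal W$ and $\{J_\lambda J\}_0=\lambda$. Apply Proposition 5. ∎

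Corollary 6 uses no tables. The flows of Proposition 5 are, however, degenerate: $J$ obeys the linear equation $dJ/dt_n=J^{(2n+1)}$, and the other fields undergo gauge transformations driven by $J$. I do not claim a hierarchy of Drinfeld–Sokolov type for the seven orbits.
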